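\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\newtheorem{df}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{co}[theorem]{Corollary}

\begin{document}

\title{Convexity of complex intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koldobsky, Paouris and Zymonopoulou
that the complex intersection body of the unit ball of a norm on $\C^n$ is
convex. The proof uses only calculus and the convexity of powers of a norm.
It needs neither the Brunn--Minkowski inequality, nor its functional forms,
nor Ball's theorem.
\end{abstract}
\maketitle

\section{Introduction}

Busemann \cite{Bu} proved in 1949 that the volumes of the central hyperplane
sections of an origin symmetric convex body in $\R^n$ are the radii of another
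convex body, now called, after Lutwak \cite{L}, its intersection body.
Koldobsky, Paouris and Zymonopoulou \cite{KPZ} defined complex intersection
bodies and established the complex version of this theorem: if $K$ is the unit
ball of a norm on $\C^n$, and $H_\xi$ is the complex hyperplane orthogonal to
$\xi$, then
$$\xi\mapsto \frac{|\xi|_2}{|K\cap H_\xi|^{1/2}}$$
is again a norm on $\C^n$. Here $|\cdot|_2$ is the Euclidean norm, and $|A|$ is
the volume of a set $A$ in the appropriate dimension. The purpose of this note
is to prove their theorem from first principles.

The proof in \cite{KPZ} applies the Brunn--Minkowski inequality to parallel
sections of $K$ and then invokes an inequality of Ball \cite{Ba} for three
functions on the half-line; see \cite{HHW, DZ} for extensions of the result.
Other proofs of Ball's theorem, by smoothing and computing second derivatives,
were given by Cordero-Erausquin and Klartag \cite{CK} and by Langharst
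\cite{La}. The shortest earlier route known to us, and the closest to ours, is
that of Cordero-Erausquin, Fradelizi, Paouris and Pivovarov
\cite[Section 3.1]{CFPP}. They treat the real case, but their Proposition 3.2
with $p=2$ also yields the complex one. Their argument consists of a projective
change of variable and two applications of the dimensional Pr\'ekopa theorem of
Borell \cite{Bo} and Brascamp and Lieb \cite{BL}. That theorem, which carries
the difficulty, says that
\begin{equation}\label{prekopa}
x\mapsto\left(\int_{\R^m}\varphi(x,y)^{-m-p}\,dy\right)^{-1/p}
\end{equation}
is convex whenever $\varphi$ is a positive convex function and $p>0$.

We use none of these results. The point is to keep every function in the
argument homogeneous. The volume of a section is an integral of the form
appearing in \eqref{prekopa} with $\varphi$ a \emph{norm}, and integrating out
one variable preserves homogeneity. At each step, therefore, one only has to
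check that a unit ball is convex. This ball turns out to be the set of those
$x$ for which the differential inequality
$$f'\ge \|(x,f)\|^q$$
has a solution on $(0,1)$, and the inequality is visibly a convex condition on
the pair $(x,f)$.

The devices behind this description are classical. Parametrization by the
inverse of a distribution function was used by Busemann and by Ball. Together
with induction on the dimension, it is also a standard way to prove the
Borell--Brascamp--Lieb inequalities (see \cite{G}), and our convexity step
corresponds to their one-dimensional endpoint case, that of harmonic means. The
substitution in Lemma \ref{volume} and the map $J$ in the proof of Theorem
\ref{main} are complex versions of the change of variable and of the rotation
used in \cite{CFPP}; the former idea also appears in the work of Campi and
Gronchi \cite{CG}. Our contribution is to arrange these devices so that a single
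convex combination replaces the Brunn--Minkowski inequality, Ball's inequality
and the estimates of weighted means in their proofs. No smoothing or
approximation is involved.

Section \ref{defs} contains the definitions. In Section \ref{norms} we show that
integrating a negative power of a norm over parallel affine subspaces produces a
negative power of a norm. In Section \ref{convex} we write the volumes of
sections in this form and deduce the theorem.

\section{Complex convex bodies and their intersection bodies}\label{defs}

We equip $\C^n$ with the scalar product $(z,\xi)=\sum_k z_k\overline{\xi_k}$ and
measure volumes as in $\R^{2n}$. We assume that $n\ge2$, since for $n=1$ all the
bodies in question are discs. As in \cite{KPZ}, an \emph{origin symmetric convex
body in $\C^n$} means the unit ball $K$ of a complex norm $\|\cdot\|_K$, so that
\begin{equation}\label{homog}
\|zx\|_K=|z|\,\|x\|_K,\qquad z\in\C,\ x\in\C^n.
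\end{equation}
For $\xi\neq0$ put $H_\xi=\{z\in\C^n:\ (z,\xi)=0\}$.

\begin{df}[\cite{KPZ}]
The complex intersection body $I_c(K)$ is the set that meets each complex line
$\C\xi$, $\xi\ne0$, in the closed disc with center at the origin and area
$|K\cap H_\xi|$.
\end{df}

Thus the Minkowski functional of $I_c(K)$ is determined by
\begin{equation}\label{gauge}
\pi\|\xi\|_{I_c(K)}^{-2}=|K\cap H_\xi|,\qquad |\xi|_2=1.
\end{equation}
It is finite and positive away from the origin, and it satisfies \eqref{homog}.
To show that it is a norm on $\C^n$, only the triangle inequality has to be
proved.

\section{Integrals of negative powers of norms}\label{norms}

In this section all spaces are real and finite-dimensional. The next lemma is
the only step of the proof in which convexity is used.

\begin{lemma}\label{line}
Let $\|\cdot\|$ be a norm on $X\oplus\R e$, where $e\neq0$, and let $q>1$. Then
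there is a norm $N$ on $X$ such that
\begin{equation}\label{N}
\int_\R\|x+te\|^{-q}\,dt=N(x)^{-(q-1)},\qquad x\in X\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the integral by $T(x)$. The integrand is positive, continuous and
$O(|t|^{-q})$ at infinity, so $0<T(x)<\infty$. Define $N$ by \eqref{N} and
$N(0)=0$. Rescaling $t$ shows that $N(\lambda x)=|\lambda|N(x)$ for
$\lambda\in\R$. It remains to prove that $B=\{x\in X:\ N(x)\le1\}$ is convex.

We claim that $x\in B$ if and only if there is a differentiable function
$f:(0,1)\to\R$ with
\begin{equation}\label{ode}
f'(s)\ge\|x+f(s)e\|^q,\qquad 0<s<1.
\end{equation}
For $x=0$ take $f=0$. For $x\neq0$, membership in $B$ means that $T(x)\ge1$.
The function
$$F(t)=\int_{-\infty}^t\|x+\tau e\|^{-q}\,d\tau$$
is an increasing $C^1$-diffeomorphism of $\R$ onto $(0,T(x))$, and \eqref{ode}
says that $(F\circ f)'\ge1$. If this holds on $(0,1)$, then the range of
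$F\circ f$ has length at least $1$, so $T(x)\ge1$. Conversely, if $T(x)\ge1$,
take for $f$ the restriction of $F^{-1}$ to $(0,1)$. This proves the claim.

Now let $(x_0,f_0)$ and $(x_1,f_1)$ satisfy \eqref{ode}, let $0\le\lambda\le1$,
and put $x=(1-\lambda)x_0+\lambda x_1$ and $f=(1-\lambda)f_0+\lambda f_1$. Since
$\|\cdot\|^q$ is convex,
$$f'\ge(1-\lambda)\|x_0+f_0e\|^q+\lambda\|x_1+f_1e\|^q\ge\|x+fe\|^q.$$
Hence $x\in B$.
\end{proof}

Since the lemma returns a norm, it can be iterated. As usual, integration over
the zero subspace means evaluation at the origin.

\begin{co}\label{subspace}
Let $\|\cdot\|$ be a norm on $X\oplus S$, where $S$ is a Euclidean space of
dimension $m\ge0$, and let $p>0$. Then there is a norm $N$ on $X$ such that
$$\int_S\|x+y\|^{-m-p}\,dy=N(x)^{-p},\qquad x\in X\setminus\{0\}.$$
\end{co}

\begin{proof}
Choose orthonormal coordinates in $S$ and integrate them out one at a time, by
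Fubini's theorem, applying Lemma \ref{line} with $q=p+m,\ p+m-1,\dots,\ p+1$.
\end{proof}

\section{Busemann's theorem in the complex case}\label{convex}

We now come to the theorem of Koldobsky, Paouris and Zymonopoulou.

\begin{theorem}[\cite{KPZ}]\label{main}
For every origin symmetric convex body $K$ in $\C^n$, the set $I_c(K)$ is an
origin symmetric convex body in $\C^n$.
\end{theorem}

The link with the previous section is the following formula.

\begin{lemma}\label{volume}
Let $S$ be a complex subspace of $\C^n$ of complex dimension $n-2$, and let $u$
be a unit vector orthogonal to $S$. Then
$$|K\cap(\C u\oplus S)|=\frac{\pi}{n-1}\int_S\|u+y\|_K^{-(2n-2)}\,dy.$$
\end{lemma}

\begin{proof}
Every point of $\C u\oplus S$ outside the null set $S$ can be written uniquely
as $z(u+y)$ with $z\in\C\setminus\{0\}$ and $y\in S$. Since $S$ has real
dimension $2n-4$, the volume element in these coordinates is
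$|z|^{2n-4}\,dz\,dy$, where $dz$ is area in $\C$. By \eqref{homog}, the point
belongs to $K$ exactly when $|z|\le\|u+y\|_K^{-1}$. It remains to note that
$$\int_{|z|\le R}|z|^{2n-4}\,dz=\frac{\pi}{n-1}R^{2n-2}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Any two vectors lie in a complex two-dimensional subspace $X$ of $\C^n$, so it
suffices to prove the triangle inequality for $\|\cdot\|_{I_c(K)}$ on each such
$X$. Put $S=X^\perp$. By Corollary \ref{subspace} with $m=2n-4$ and $p=2$, there
is a real norm $N$ on $X$ such that
$$\int_S\|x+y\|_K^{-(2n-2)}\,dy=N(x)^{-2},\qquad x\in X\setminus\{0\}.$$
In complex orthonormal coordinates on $X$, define
$$J(\xi_1,\xi_2)=(-\overline{\xi_2},\overline{\xi_1}).$$
The map $J$ is a real linear isometry, and $(J\xi,\xi)=0$. So for every unit
vector $\xi\in X$ we have $H_\xi=\C J\xi\oplus S$, and \eqref{gauge} and Lemma
\ref{volume} give
$$\pi\|\xi\|_{I_c(K)}^{-2}=|K\cap H_\xi|=\frac{\pi}{n-1}N(J\xi)^{-2}.$$
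By homogeneity,
$$\|\xi\|_{I_c(K)}=\sqrt{n-1}\;N(J\xi),\qquad \xi\in X.$$
The right-hand side satisfies the triangle inequality, because $N$ is a norm and
$J$ is additive.
\end{proof}

Busemann's original theorem is obtained in the same way. For an origin symmetric
convex body $K$ in $\R^n$, let $X$ be a real two-dimensional subspace, and let
$J$ be the rotation of $X$ by a right angle. The substitution of Lemma
\ref{volume}, now with real $z$, gives
$$|K\cap\xi^\perp|=\frac2{n-1}\int_{X^\perp}\|J\xi+y\|_K^{-(n-1)}\,dy$$
for unit vectors $\xi\in X$, and Corollary \ref{subspace} applies with $m=n-2$
and $p=1$.

\end{document}
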